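\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\sR}{\mathsf R}
\newcommand{\bM}{\mathbf M}
\newcommand{\bG}{\mathbf\Gamma}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\title{\large\bf DIRAC POINTS IN SQUARE LATTICE MEDIA\\ UNDER ARBITRARY LINEAR DEFORMATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $V$ be a smooth, real, $\Z^2$-periodic potential with the symmetries of the square, and let $T$ be an invertible linear map. We study the band degeneracies of $-\Delta+V\circ T^{-1}$ with no smallness assumption on the deformation. For generic $V$, every $T$ gives infinitely many Dirac points, and for almost every $T$ there are no degeneracies of any other kind. The latter also holds for each fixed non-conformal $T$ and generic $V$. For small deformations, we show that a quadratic degeneracy splits into exactly two Dirac points off a proper analytic set of maps $T$. This removes a hypothesis from a theorem of Chaban and Weinstein. Our methods also show that all degeneracies of a generic periodic Schr\"odinger operator in three dimensions are conical, which is the density assertion in a conjecture of Drouot.
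\end{abstract}

\section{Introduction}

The way in which the dispersion surfaces of a periodic operator meet determines how nearby wavepackets travel. A conical contact, or \emph{Dirac point}, leads to an effective Dirac equation, and it is the usual starting point for the construction of edge states. Honeycomb symmetry produces such points at the corners of the Brillouin zone \cite{FW,BC}. The symmetry of the square produces a different contact, a \emph{quadratic band degeneracy} over the corner $\bM=(\pi,\pi)$ \cite{KMOW}.

Chaban and Weinstein \cite[Theorem 6.5]{CW} proved that a small non-conformal deformation splits a quadratic degeneracy into a pair of Dirac points. They assume that the contact is nondegenerate and that the deformation acts on it at first order. Their theorem concerns one degeneracy and maps close to an isometry. They raise the question of large deformations \cite[Section 1.4]{CW}, and they expect cones to be the generic form of a degeneracy \cite[Section 1.2]{CW}.

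\emph{We treat deformations of every size, and all bands at once. For a generic square lattice potential, every linear deformation has infinitely many Dirac points, and almost every deformation has only Dirac points. The precise statements are Theorems \ref{thm:split}--\ref{thm:class}.}

\subsection{Summary of results}

Here \emph{generic} means belonging to a residual set in the $C^\infty$ topology.

\begin{enumerate}
\item \emph{Small deformations.} The first-order hypothesis of \cite{CW} is unnecessary. A nondegenerate quadratic contact either splits into exactly two Dirac points or remains quadratic. For every potential, the second alternative is confined to a proper analytic set of deformations (Theorem \ref{thm:split}).
\item \emph{Existence for all deformations.} There is a single residual set of potentials for which every $T\in GL_2(\R)$ gives Dirac points of arbitrarily high energy (Theorem \ref{thm:exist}).
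\item \emph{Classification.} For any non-conformal $T$ and generic $V$, every degeneracy is a Dirac point. The same holds for generic $V$ and almost every $T$. For conformal $T$ and generic $V$, the only other degeneracies are quadratic, and each splits under all small non-conformal deformations (Theorem \ref{thm:class}).
\item \emph{Three dimensions.} For generic $V\in C^\infty(\R^3/\Z^3)$, every degeneracy is conical (Theorem \ref{thm:3d}).
\end{enumerate}
In item 3, the words ``generic'' and ``almost every'' cannot be replaced by ``every'' (Proposition \ref{prop:sharp}). We do not claim that the particular pair of Dirac points born at $\bM$ survives all deformations. The points in item 2 come from a different mechanism, which operates at high energy.

\subsection{Relation to previous work and further discussion}

Dirac points are usually located by symmetry, or by perturbing a symmetric operator \cite{FW,BC,CW}. Drouot and Lyman \cite{DL} continue symmetry-induced degeneracies from weak to generic coupling. The Dirac points of \cite{CW} are used to construct edge states in \cite{CMW}, and Lyman and Weinstein \cite{LW} obtain Weyl points from a related bifurcation. These works follow a specified degeneracy.

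The question of which singularities a generic band structure has goes back to Colin de Verdi\`ere \cite{CdV91}, who treated finitely many bands of small potentials in the plane. Tao and Yang \cite{TY} recently proved that band edges are generically nondegenerate; their theorem concerns extrema rather than crossings. Drouot \cite{D} proved that crossings of generic three-parameter matrix families are conical. He conjectured that the potentials on $\R^3/\Z^3$ with only conical degeneracies form an open dense set \cite[Conjecture 1]{D}. With ``conical'' understood as in \cite[Definition 1]{D}, we prove density, and openness in each bounded energy range. We do not address openness for all energies simultaneously.

Our classification rests on Arnold's transversality hypothesis \cite{CdV88}. The idea of excluding its failure by showing that a second variation has infinite rank is due to Henry \cite{H}. Greilhuber and Kepplinger \cite{GK} established the hypothesis for Laplace--Beltrami operators off a set of infinite codimension, and Section \ref{sec:class} follows the same strategy. Two further difficulties arise here. The perturbations must have more symmetry than the deformed operator, and on mirror lines one needs transversality for derivatives in the quasimomentum. The selection of non-resonant quasimomenta in Section \ref{sec:exist} is in the tradition of \cite{DT,FKT}.

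\subsection{Outline of article}

Section \ref{sec:media} introduces the operators and the two types of degeneracy. Section \ref{sec:main} states the results, and Section \ref{sec:setup} sets up a finite-dimensional reduction. Sections \ref{sec:split}, \ref{sec:exist} and \ref{sec:class} contain the proofs and are independent of one another. Two technical lemmas are proved in the appendices.

\subsection{Notation and conventions}

We use the real Pauli matrices $\sigma_1=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ and $\sigma_3=\left[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right]$, and the operators $\mathcal Pf(x)=f(-x)$ and $\mathcal Cf=\bar f$. We write $\bG=(0,0)$, and $k\equiv k'$ means equality modulo the dual lattice. Inner products are antilinear in the first argument. The notation $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$.

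\section{Deformed square lattice media and their degeneracies}\label{sec:media}

\subsection{Floquet-Bloch theory}

Let $G\subset O(2)$ be the symmetry group of the square. Let $X$ be the Fr\'echet space of \emph{square lattice potentials}, that is, of smooth, real, $\Z^2$-periodic, $G$-invariant functions. A linear change of variables identifies the band structure of $-\Delta+V\circ T^{-1}$ with that of
\[
H=-\nabla\cdot A\nabla+V,\qquad A=(T^{\mathsf T}T)^{-1}.
\]
As $T$ varies, $A$ runs over all positive definite matrices, and $T$ is conformal exactly when $A$ is scalar. The group $G_A=\{\gamma\in G:\gamma A\gamma^{\mathsf T}=A\}$ equals $G$ if $A$ is scalar. It is generated by $-I$ and one reflection if exactly one of $A_{12}$ and $A_{11}-A_{22}$ vanishes. Otherwise it is $\{\pm I\}$.

The action of $H$ on the space $L^2_k$ of $k$-pseudoperiodic functions is equivalent to that of
\[
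H(k)=-(\nabla+ik)\cdot A(\nabla+ik)+V
\]
on periodic functions. A \emph{degeneracy} is a pair $(E,k)$ such that $E$ is a multiple eigenvalue of $H(k)$. In three dimensions we use the same notation, with $G=\{I\}$, $X=C^\infty(\R^3/\Z^3;\R)$ and $A=I$.

\subsection{Dirac points}

\begin{definition}\label{def:cone}
A degeneracy $(E,k)$ is \emph{conical} if its multiplicity is two and, for every $q\ne0$, the compression of $q\cdot\nabla_kH(k)$ to the eigenspace is not a multiple of the identity. In two dimensions we call it a \emph{Dirac point}.
\end{definition}

By first-order perturbation theory, this says that the two surfaces have the form
\[
E_\pm(k+q)=E+v\cdot q\pm|Pq|+O(|q|^2)
\]
with $P$ an invertible matrix. Thus they form a tilted elliptical cone.

\subsection{Quadratic band degeneracies}

Let $A_0=aI$ and $k_\star\in\{\bG,\bM\}$. Consider a degeneracy $(E_S,k_\star)$ with the following property.

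\begin{enumerate}
\item[H1.] The eigenspace in $L^2_{k_\star}$ is the two-dimensional irreducible representation of $G$.
\end{enumerate}
The eigenspace then has a real orthonormal basis which transforms like $(x_1,x_2)$. Write $k=k_\star+\kappa$ and $A=A_0+\tau_0I+\tau_1\sigma_1+\tau_3\sigma_3$. In this basis, symmetry forces the effective Hamiltonian to have the form
\begin{equation}\label{eq:heff}
H_{\rm eff}=(a_0|\kappa|^2+b_0\tau_0)I+(2a_1\kappa_1\kappa_2+b_1\tau_1)\sigma_1+\big(a_2(\kappa_1^2-\kappa_2^2)+b_2\tau_3\big)\sigma_3
\end{equation}
with real coefficients; see Section \ref{sec:sym}. The contact is nondegenerate if

\begin{enumerate}
\item[H2.] $a_1a_2\neq0$.
\end{enumerate}
For $j=1,2$, the numbers $a_j,b_j$ are nonzero multiples of the parameters $\alpha_j,\beta_j$ of \cite{CW}. Hypothesis H1 corresponds to their Q1--Q4, and H2 to their Q5. Their further hypothesis Q6 is $(b_1,b_2)\ne0$, and their argument covers all directions of $(\tau_1,\tau_3)$ when $b_1b_2\neq0$.

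\section{Main results}\label{sec:main}

\subsection{Small deformations}

\begin{theorem}\label{thm:split}
{\rm (Splitting without a first-order hypothesis.)} Let $V\in X$, and let $(E_S,k_\star)$ satisfy {\rm H1} and {\rm H2} at $A_0$. There are a neighborhood $\mathcal N$ of $(E_S,k_\star)$ and a real-analytic, complex-valued function $b(A)$, defined for $A$ near $A_0$, with the following properties.
\begin{enumerate}
\item If $b(A)\ne0$, there are exactly two degeneracies in $\mathcal N$. They are Dirac points $(E_D,k_\star\pm\kappa_D)$, and $|\kappa_D|^2\asymp|b(A)|$.
\item If $b(A)=0$, there is exactly one degeneracy in $\mathcal N$. It lies over $k_\star$, and $E_+-E_-\asymp|k-k_\star|^2$.
\item The function $b$ is not identically zero. If $b_1b_2\ne0$, it vanishes exactly on the scalar matrices.
\end{enumerate}
\end{theorem}

\subsection{Deformations of arbitrary size}

\begin{theorem}\label{thm:exist}
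{\rm (Every deformation has Dirac points.)} For generic $V\in X$, the following holds for every $T\in GL_2(\R)$: the operator $-\Delta+V\circ T^{-1}$ has Dirac points of arbitrarily high energy.
\end{theorem}

\begin{theorem}\label{thm:class}
{\rm (Classification of all degeneracies.)} Consider $-\Delta+V\circ T^{-1}$.
\begin{enumerate}
\item Let $T$ be non-conformal. For generic $V\in X$, every degeneracy is a Dirac point.
\item For generic $V\in X$, there is a null set of maps $T$ outside which every degeneracy is a Dirac point.
\item Let $T$ be conformal. For generic $V\in X$, every degeneracy over $\bG$ or $\bM$ satisfies {\rm H1}, {\rm H2} and $b_1b_2\ne0$, and every other degeneracy is a Dirac point.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:sharp}
{\rm (The exceptions are necessary.)} The potential $V=0$ has no Dirac points for any $T$. For every $V\in X$, some non-conformal $T$ has a degeneracy which is not a Dirac point.
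\end{proposition}

\begin{proof}
For $V=0$, the compression in Definition \ref{def:cone} is diagonal in a basis of plane waves, so it is scalar for some $q\neq0$.

For the second claim, take $k=\bG$ and $A=s\operatorname{diag}(\theta,1)$, with $7/2\le\theta\le9/2$ and $s$ large. The lowest eigenvalue on functions odd in $x_1$ and even in $x_2$ is within $\|V\|_\infty$ of $4\pi^2s\theta$. The second eigenvalue on functions even in $x_1$ and odd in $x_2$ is within $\|V\|_\infty$ of $16\pi^2s$. The two therefore coincide for some $\theta$. In a real basis of a double eigenspace at $\bG$, the compression of $q\cdot\nabla_kH$ is an imaginary antisymmetric $2\times2$ matrix. It vanishes for some $q\ne0$.
\end{proof}

\subsection{Three dimensions}

\begin{theorem}\label{thm:3d}
{\rm (Generic degeneracies are conical.)} For generic real $V\in C^\infty(\R^3/\Z^3)$, every degeneracy of $-\Delta+V$ is conical. For each $E_0$, the potentials whose degeneracies of energy at most $E_0$ are all conical form an open dense set.
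\end{theorem}

\section{Set-up for the proofs of main results}\label{sec:setup}

\subsection{Reduction to a matrix}

Put $L=H(k)-E$. Let $e_1,\dots,e_m$ be smooth orthonormal periodic functions. Suppose that the compression of $L$ to their orthogonal complement is invertible, and let $R$ be its inverse, extended by zero. Define
\begin{equation}\label{eq:schur}
u_j=e_j-RLe_j,\qquad \cM_{ij}=\langle e_i,Lu_j\rangle .
\end{equation}
Then
\begin{equation}\label{eq:ident}
Lu_j=\sum_i\cM_{ij}e_i,\qquad RL=I-\sum_ju_j\langle e_j,\cdot\rangle .
\end{equation}
The Schur complement $\cM$ is Hermitian, and $c\mapsto\sum c_ju_j$ maps $\ker\cM$ bijectively onto $\ker L$. All these objects are analytic in $(V,A,k,E)$, with the supremum norm on $V$. Their variations are
\begin{equation}\label{eq:var}
\delta\cM_{ij}=\langle u_i,(\delta L)u_j\rangle,\qquad \delta u_j=-R(\delta L)u_j .
\end{equation}

A \emph{chart} is this construction on a neighborhood of a degeneracy $(V_0,A_0,k_0,E_0)$, with the $e_j$ a basis of its eigenspace. In a chart, the zeros of $\cM$ are the degeneracies of multiplicity $m$.

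At a zero of $\cM$, the variation $\delta\cM$ is the matrix of $\delta L$ on $\ker L$. Hence, for $m=2$,
\begin{equation}\label{eq:crit}
\text{a zero of $\cM$ is conical}\iff D_{(k,E)}\cM\text{ is injective there.}
\end{equation}
If also $\nabla_k\cM=0$, then $\nabla_k^2\cM$ likewise represents a form on $\ker L$ that does not depend on the $e_j$. Indeed, by \eqref{eq:var}, $R$ enters it only through pairings $\langle(\partial_{k_a}L)u_i,v\rangle$ with $Lv=(\partial_{k_b}L)u_j$, and these do not depend on the choice of $v$.

\subsection{Symmetries}\label{sec:sym}

The maps $f\mapsto f\circ\gamma$ and $f\mapsto\bar f\circ\gamma$, with $\gamma\in G_A$, form a group $\cS$ commuting with $H$. An element $s$ sends $L^2_k$ to $L^2_{s\cdot k}$, where $s\cdot k=\gamma^{\mathsf T}k$ or $-\gamma^{\mathsf T}k$ respectively. Let $\cS_k=\{s:s\cdot k\equiv k\}$.

In a chart, $s\in\cS_{k_0}$ acts on the span of the functions $e^{ik_0\cdot x}e_j$ by a unitary or antiunitary map $\rho(s)$. Let $U$ be the row vector with entries $U_j=e^{ik\cdot x}u_j$. For Hermitian $B$, put
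\[
K_B(x,y;k)=U(x)\,B\,U(y)^* .
\]
As long as $s$ commutes with $H$, the construction \eqref{eq:schur} is equivariant:
\begin{equation}\label{eq:equiv}
\cM(k_0+s\cdot\kappa)=\rho(s)\cM(k_0+\kappa)\rho(s)^{-1},\qquad
sK_B(k_0+\kappa)=K_{\rho(s)B\rho(s)^{-1}}(k_0+s\cdot\kappa).
\end{equation}
Here $s$ acts on both variables of $K_B$.

In two dimensions, $\mathcal{PC}$ fixes every $k$. We choose the basis so that $\rho(\mathcal{PC})$ is $\pm$ complex conjugation, and then $\cM$ is real symmetric. By \eqref{eq:crit}, a Dirac point is a zero with invertible derivative of a map $\R^3\to\R^3$. It therefore persists under small changes of $A$ and of $V\in X$.

Under H1 we use the real basis that transforms like $(x_1,x_2)$. By \eqref{eq:equiv}, $\cM$ is even in $\kappa$ for all $A$ near $A_0$. Its Taylor terms of first order in $(E,A)$ and second order in $\kappa$ are $(E_S-E)I+H_{\rm eff}$, with $H_{\rm eff}$ as in \eqref{eq:heff}.

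\section{Splitting of a quadratic degeneracy; Proof of Theorem \ref{thm:split}}\label{sec:split}

In the chart just described, solve $\tr\cM=0$ for $E=E(A,\kappa)$. Let $h(A,\kappa)$ be the value of $\cM_{11}+i\cM_{12}$ at this energy. The function $h$ is analytic and even in $\kappa$, and its zeros are the nearby degeneracies. Since $\partial_E\cM$ is close to $-I$, we also have $E_+-E_-\asymp|h|$.

Put $b(A)=h(A,0)$ and regard $\kappa$ as a complex number. By \eqref{eq:heff},
\[
h(A,\kappa)=b(A)+\Lambda(\kappa^2)+r(A,\kappa),\qquad \Lambda w=a_2\Re w+ia_1\operatorname{Im}w .
\]
The real-linear map $\Lambda$ is invertible by H2. The remainder $r$ is even, vanishes at $\kappa=0$, and has zero $\kappa$-Hessian at $(A_0,0)$. After shrinking the neighborhoods, we may assume that $|\nabla_\kappa r|\le\eta|\kappa|$, where $\eta\|\Lambda^{-1}\|\le1/2$.

We claim that $r$ is $\eta$-Lipschitz as a function of $w=\kappa^2$. Given $w$ and $w'$, choose square roots with $\Re(\kappa\bar\kappa')\ge0$. Then $\max(|\kappa|,|\kappa'|)\le|\kappa+\kappa'|$, so
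\[
|r(A,\kappa)-r(A,\kappa')|\le\eta|\kappa+\kappa'||\kappa-\kappa'|=\eta|w-w'| .
\]
Thus, for $A$ near $A_0$, the map $w\mapsto-\Lambda^{-1}(b+r)$ is a contraction of a small disc. Its unique fixed point satisfies $|w|\asymp|b(A)|$.

If $b(A)\ne0$, the zeros of $h$ are $\pm\sqrt w$. The derivative $v\mapsto\Lambda(2\kappa v)+\nabla_\kappa r\cdot v$ is invertible at both, so they are Dirac points by \eqref{eq:crit}. If $b(A)=0$, then $|h|\asymp|\kappa|^2$. This proves parts 1 and 2.

Suppose that $b$ vanishes identically. Choose $A$ near $A_0$ with $A_{11},A_{12},A_{22}$ linearly independent over $\mathbb Q$. Since $b(A/t)=0$ for $t$ near $1$, the operator $-\nabla\cdot A\nabla+tV$ has a multiple eigenvalue on the odd functions of $L^2_{k_\star}$ for all such $t$.

This is a self-adjoint holomorphic family of type (A) with compact resolvent. Its eigenvalues, with multiplicity, are therefore given by countably many functions analytic on $\R$ \cite[Theorem VII.3.9]{K}. Two of them agree on an uncountable set, hence also at $t=0$.

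At $t=0$ the odd eigenfunctions are $\sin(\xi\cdot x)$, with $0\ne\xi\in k_\star+2\pi\Z^2$ taken up to sign. By the choice of $A$, the equality $\xi\cdot A\xi=\xi'\cdot A\xi'$ forces $\xi'=\pm\xi$. So these eigenvalues are simple, a contradiction.

Finally, $b$ vanishes on scalar matrices by symmetry. Hence $b=b_2\tau_3+ib_1\tau_1+o(|\tau_1|+|\tau_3|)$ as $A\to A_0$, which gives the last assertion. \qed

\section{Dirac points for every deformation; Proof of Theorem \ref{thm:exist}}\label{sec:exist}

Let $\cA$ be a compact set of positive definite matrices. Consider the set of $V\in X$ for which every $A\in\cA$ has a Dirac point of energy greater than $E_0$. It is open, by compactness and the persistence of Dirac points. If it is always dense, the theorem follows by taking countably many $\cA$ and $E_0$.

Put $e=(1,0)$. Trigonometric polynomials with $\hat V(e)\ne0$ are dense in $X$, and constants only shift the energy. It is therefore enough to prove the following.

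\begin{proposition}\label{prop:dense}
Let $V\in X$ be a trigonometric polynomial with $\hat V(0)=0$ and $\hat V(e)\ne0$, and let $j\ge0$. For large $N$ there is $W\in X$, with $\|W\|_{C^j}\lesssim1/N$, such that $V+W$ has a Dirac point of energy $\gtrsim N^2$ for every $A\in\cA$.
\end{proposition}

We work near the line along which two plane waves, with indices $0$ and $g$, have equal energy. We arrange for their coupling to change sign along this line. For a given $A$, a random Fourier coefficient at $g$ achieves this with probability $\gtrsim1/N$. About $N^{3/2}$ independent choices of $g$ then suffice for all $A$ at once.

Constants in this section may depend on $\cA$, $V$ and $j$ only. Let $\hat V$ be supported in $|n|\le\nu$, and write $(m,n)=4\pi^2m\cdot An$.

\subsection{The perturbation}

Fix $\vartheta\in(0,1/4)$ so small that
\begin{equation}\label{eq:box}
(g,e)\ge5g_2\quad\text{whenever } A\in\cA,\ \ N\le g_1\le2N,\ \ \vartheta N\le g_2\le2\vartheta N .
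\end{equation}
Let $\mathcal G$ consist of the points $g$ of this box whose coordinates are multiples of $\lceil N^{1/4}\rceil$. Then $\#\mathcal G\asymp N^{3/2}$. The points $\gamma g$, for $\gamma\in G$ and $g\in\mathcal G$, are at mutual distance at least $N^{1/4}$.

Put $p=j+8$, $\varepsilon=N^{-p}$ and $W_n=\sum_{\gamma\in G}e^{2\pi i\gamma n\cdot x}$. We take
\begin{equation}\label{eq:W}
W=\varepsilon\sum_{g\in\mathcal G}\Big(W_{g-e}+\frac{\omega_g}{N}W_g\Big),\qquad|\omega_g|\le C_0,
\end{equation}
where the constant $C_0$ is fixed below. Then $\|\hat W\|_{\ell^1}\lesssim\varepsilon N^2$ and $\|W\|_{C^j}\lesssim1/N$.

\begin{lemma}\label{lem:hit}
For $A\in\cA$ and $g\in\mathcal G$, there is a set $\Omega(A,g)\subset[-C_0,C_0]$ of measure $\gtrsim1/N$ with the following property. If $\omega_g\in\Omega(A,g)$, then, whatever the other coefficients in \eqref{eq:W}, the potential $V+W$ has a Dirac point of energy $\gtrsim N^2$ for every $A'$ with $|A'-A|\le N^{-2p}$.
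\end{lemma}

This lemma implies Proposition \ref{prop:dense}. Choose the $\omega_g$ independently and uniformly in $[-C_0,C_0]$. For fixed $A$, the probability that $\omega_g\notin\Omega(A,g)$ for all $g$ is at most
\[
(1-c/N)^{cN^{3/2}}\le e^{-c^2\sqrt N}.
\]
The set $\cA$ has an $N^{-2p}$-net of $O(N^{6p})$ points. For large $N$, some choice therefore succeeds at every point of the net.

The rest of this section proves Lemma \ref{lem:hit}. Fix $A$ and $g$.

\subsection{Isolating two plane waves}

In the Fourier basis, $L=D+\hat V$. Here $\hat V$ acts by convolution, and $D$ is multiplication by $(k+2\pi m)\cdot A(k+2\pi m)-E$. The function $D(m)-(m,m)$ is affine in $m$, and $(k,E)\mapsto D(m)-(m,m)$ is a diffeomorphism onto the real affine functions. Define
\[
\ell(m)=\frac{g_1m_2-g_2m_1}{N},\qquad q_t(m)=(m,m-g)-t\,\ell(m),\qquad N\le t\le2N .
\]
The function $q_t$ vanishes at $m_{(1)}=0$ and at $m_{(2)}=g$.

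\begin{lemma}\label{lem:good}
There is $\eta>0$ with the following property. For each fixed $\mu$ and all large $N$, the set of $t\in[N,2N]$ satisfying the three conditions below has measure at least $N/2$.
\begin{enumerate}
\item[\rm G1.] $|q_t(m)|\ge\eta$ for $m\notin\{0,g\}$.
\item[\rm G2.] $\max(|q_t(m)|,|q_t(m')|)\ge\mu$ for $m,m'\notin\{0,g\}$ with $0<|m-m'|\le\nu$.
\item[\rm G3.] $|q_t(m_{(i)}+n)|\ge\eta N$ for $i=1,2$ and $0<|n|\le4\nu$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{apx:good}. Take $\mu=16\|\hat V\|_{\ell^1}^2/\eta$, and call such $t$ \emph{good}. Fix a good $t$. By G1 and the quadratic growth of $q_t$,
\begin{equation}\label{eq:growth}
|q_t(m)|\gtrsim(1+|m|/N)^2,\qquad m\notin\{0,g\}.
\end{equation}
In place of $(k,E)$ we use coordinates $\zeta=(\zeta_1,\zeta_2,\zeta_3)$, defined by
\begin{equation}\label{eq:D}
D(m)=q_{t+\zeta_3/N}(m)+\zeta_1+(\zeta_2-\zeta_1)\frac{m\cdot g}{|g|^2}.
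\end{equation}
Thus $D(m_{(i)})=\zeta_i$. We allow complex $\zeta$ in a polydisc $|\zeta_i|\le r$. By \eqref{eq:growth}, a small constant $r$ ensures that $|D|\ge|q_t|/2$ off $\{0,g\}$.

\subsection{The reduced matrix}

Apply \eqref{eq:schur} with $e_i$ the plane wave of index $m_{(i)}$. Let $\Pi$ be the projection onto the complement of $e_1,e_2$. On this complement, G1, G2 and Schur's test give
\[
\big\||D|^{-1/2}\hat V|D|^{-1/2}\big\|\le\frac{2\|\hat V\|_{\ell^1}}{\sqrt{\eta\mu}}=\frac12 .
\]
With $Z=-D^{-1}\Pi\hat V$, the series $R=\sum_{n\ge0}Z^nD^{-1}\Pi$ therefore converges. Its $n$th term has norm $O(2^{-n})$ and connects only indices at distance at most $n\nu$. It follows that $R$ and $DR$ are bounded, and that
\begin{equation}\label{eq:decay}
|u_i(m)|\lesssim2^{-|m-m_{(i)}|/\nu}.
\end{equation}
By G3, $\|Z^ne_i\|\lesssim N^{-n}$ for $n\le4$. Iterating the identity $R=D^{-1}\Pi-R\hat VD^{-1}\Pi$ gives
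\begin{equation}\label{eq:u}
u_i=e_i+Ze_i+Z^2e_i+Z^3e_i+O_{\ell^2}(N^{-4}).
\end{equation}
By \eqref{eq:decay}, $\cM_{12}$ is exponentially small in $N$. By \eqref{eq:u},
\[
\cM_{ii}=\zeta_i-\sum_n\frac{\hat V(n)^2}{D(m_{(i)}+n)}+O(N^{-2})=\zeta_i+O(N^{-2}).
\]
In the last step we paired $n$ with $-n$ and used $D(m_{(i)}+n)+D(m_{(i)}-n)=O(1)$.

Now replace $V$ by $V+W$, and replace $A$ by $A'$ in the definition of $q_t$. This adds to $L$ the operator $P=\hat W+(q'_t-q_t)$. The second term vanishes at $0$ and $g$. Elsewhere it is $O(N^{2-2p}|D|)$, by \eqref{eq:growth}. Hence $\|PR\|$ and $\|Pu_i\|$ are $O(\varepsilon N^2)$, and the new inverse $R'=R(I+PR)^{-1}$ is bounded. The new Schur complement is
\[
\cM'_{il}=\cM_{il}+u_i^{\mathsf T}Pu_l-(Pu_i)^{\mathsf T}R'Pu_l
=\cM_{il}+u_i^{\mathsf T}\hat Wu_l+O(\varepsilon N^{-4}),
\]
because $p\ge8$. In particular, $\cM'_{ii}=\zeta_i+O(N^{-2})$ on the polydisc.

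By Cauchy's estimates and the contraction principle, the equations $\cM'_{11}=\cM'_{22}=0$ have a unique solution $\zeta_1,\zeta_2=O(N^{-2})$ for each $|\zeta_3|\le r/2$. It is holomorphic in $\zeta_3$ and real for real $\zeta_3$. The Jacobian of these equations in $(\zeta_1,\zeta_2)$ is invertible. From now on we substitute this solution.

\subsection{A simple zero of the coupling}

Put $\Phi(n)=\sum_mu_1(m)u_2(m+n)$, so that $u_1^{\mathsf T}\hat Wu_2=\sum_n\hat W(n)\Phi(n)$. By \eqref{eq:decay}, $\Phi$ decays exponentially away from $g$. The only frequencies of $W$ within $N^{1/4}/2$ of $g$ are $g$ and $g-e$. Therefore
\begin{equation}\label{eq:M12}
\varepsilon^{-1}\cM'_{12}=\Phi(g-e)+\frac{\omega_g}{N}\Phi(g)+O(N^{-4}).
\end{equation}

By \eqref{eq:u}, $\Phi(g)$ and $\Phi(g-e)$ are, up to $O(N^{-4})$, polynomials in the numbers $1/D(m_{(i)}+n)$ with $0<|n|\le3\nu$. Their terms of degree at most one are, respectively,
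\[
1\qquad\text{and}\qquad-\hat V(e)\Big(\frac1{D(e)}+\frac1{D(g-e)}\Big).
\]
At the indices in question, G3 and \eqref{eq:D} give
\[
1/D=O(N^{-1}),\qquad 1/D=1/q_t+O(N^{-3}),\qquad 1/D=1/q_{t+\zeta_3/N}+O(N^{-4}).
\]
So the terms of degree at least two are $O(N^{-2})$, and they differ by $O(N^{-4})$ from their values at $\zeta=0$. Consequently,
\begin{equation}\label{eq:Phi}
\Phi(g)=\psi_t+O(N^{-4}),\qquad\Phi(g-e)=\varphi_t-f(t+\zeta_3/N)+O(N^{-4}).
\end{equation}
Here $\psi_t=1+O(N^{-2})$ and $\varphi_t=O(N^{-2})$ are real and depend only on $V,A,g,t$, and
\[
f(t)=\hat V(e)\Big(\frac1{q_t(e)}+\frac1{q_t(g-e)}\Big)=\frac{2\hat V(e)\beta}{\beta^2-t^2\ell(e)^2},\qquad\beta=(e,e-g).
\]
By \eqref{eq:box}, we have $|\beta|\asymp N$, $|\ell(e)|\asymp1$ and $|t\ell(e)|\le|\beta|/2$. On $[N,2N]$, the function $f$ is therefore monotone, with $|f|\lesssim N^{-1}$, $|f'|\asymp N^{-2}$ and $|f''|\lesssim N^{-3}$. Fix $C_0$ so that $N|f|\le C_0/2$, and put
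\[
\omega(t)=N(f(t)-\varphi_t)/\psi_t=Nf(t)+O(1/N).
\]
Then \eqref{eq:M12} and \eqref{eq:Phi} give
\[
N^3\varepsilon^{-1}\cM'_{12}=N^2\psi_t\,(\omega_g-\omega(t))-N^2f'(t)\,\zeta_3+O(1/N).
\]

Suppose that $|\omega_g-\omega(t)|\le c_1N^{-2}$, where $c_1$ is a small constant. By Rouch\'e's theorem, this function has exactly one zero in $|\zeta_3|<r/2$, and the zero is simple. It is real, since the function is real on the real axis. There $\cM'$ vanishes and has invertible derivative in $\zeta$, so we have a Dirac point by \eqref{eq:crit}. Its energy satisfies
\[
E=k\cdot A'k-\zeta_1=(k+2\pi g)\cdot A'(k+2\pi g)-\zeta_2,
\]
and hence $E\gtrsim N^2$.

Finally, by Lemma \ref{lem:good}, we can choose $\gtrsim N$ good values of $t$ separated by a large constant. Since $|Nf'|\asymp1/N$, the corresponding values $\omega(t)$ are separated by at least $1/N$. Let $\Omega(A,g)$ be the union of the intervals of radius $c_1N^{-2}$ about them. Its measure is $\gtrsim1/N$. This proves Lemma \ref{lem:hit}, and with it Theorem \ref{thm:exist}. \qed

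\section{Generic degeneracies; Proof of Theorems \ref{thm:class} and \ref{thm:3d}}\label{sec:class}

The dimension $d$ is now $2$ or $3$. We use the following form of the transversality theorem, which is proved in Appendix \ref{apx:sard}.

\begin{lemma}\label{lem:sard}
Let $\mathcal U\subset X$ and $Y\subset\R^a$ be open. Let $J:\mathcal U\times Y\to\R^n$ be the restriction of a map that is smooth for the supremum norm on potentials. Suppose that, at every zero of $J$ and for every $\lambda\ne0$, the bilinear form $\partial_V^2(\lambda\cdot J)$ on $X$ has infinite rank. Then $0$ is a regular value of $J(V,\cdot)$ for generic $V\in\mathcal U$. In particular, if $n>a$, then $J(V,\cdot)$ generically has no zeros.
\end{lemma}

\subsection{The second variation has infinite rank}

In a chart, consider a finite sum $J=\sum_\alpha\partial_k^\alpha\tr(B_\alpha\cM)$ with constant Hermitian matrices $B_\alpha$. At a given point, put
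\[
K=\sum_\alpha\partial_k^\alpha K_{B_\alpha},\qquad F(x,y)=\sum_{\gamma\in G_A}\Re K(\gamma x,\gamma y).
\]

\begin{proposition}\label{prop:rank}
If $(H-E)K(x,\cdot)=0$ for all $x$, and $F$ is not identically zero, then $\partial_V^2J$ has infinite rank on $X$.
\end{proposition}

\begin{proof}
\emph{Step 1: the kernel.} The operator $R$ maps $L^2$ into $H^2\subset C^0$. So it has a kernel $R(x,\cdot)\in L^2$ for each $x$, depending smoothly on the parameters. Put $\sR(x,y)=e^{ik\cdot(x-y)}R(x,y)$. By \eqref{eq:var},
\[
\partial_VJ[W]=\int W(x)K(x,x)\,dx,\qquad\partial_V^2J[W,W']=\iint W(x)S(x,y)W'(y)\,dx\,dy,
\]
where the integrals are over the torus and
\begin{equation}\label{eq:S}
S(x,y)=-2\Re\sum_\alpha\partial_k^\alpha\big(\sR(x,y)K_{B_\alpha}(y,x)\big).
\end{equation}
On $X$, we may replace $S$ by a multiple of $S^G(x,y)=\sum_{\gamma,\gamma'\in G}S(\gamma x,\gamma'y)$. If the form had finite rank, the $G$-invariant functions $S^G(x,\cdot)$ would span a finite-dimensional space.

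By \eqref{eq:ident} and elliptic regularity, $S^G(x,\cdot)$ is smooth off the orbit of $x$. It therefore suffices to find infinitely many $x$, in distinct orbits, for which $S^G(x,\cdot)$ is not smooth at $x$. The corresponding functions are then linearly independent.

Choose $x$ with trivial stabilizer on the torus and with $F(x,\cdot)\not\equiv0$. Such points form a nonempty open set. The function $F(x,\cdot)$ solves $(H-E)F=0$. A nonzero solution cannot vanish to infinite order at a point \cite{A}, so $F(x,\cdot)$ has finite order of vanishing at $x$.

\emph{Step 2: the singular part.} By \eqref{eq:ident}, near $y=x$,
\[
(H_y-E)\,\sR(x,y)=\delta_x(y)+\text{smooth}.
\]
The singular term is real and independent of $k$. Hence $\operatorname{Im}\sR(x,\cdot)$ and all $k$-derivatives of $\sR(x,\cdot)$ are smooth near $x$. Thus $S=-2\Re\sR\,\Re K$ there, modulo smooth functions.

The function $\Gamma_\gamma(y)=\Re\sR(\gamma x,\gamma y)$ is, modulo smooth terms, a fundamental solution at $x$ of $-\nabla\cdot\gamma^{\mathsf T}A\gamma\nabla+V-E$. This operator depends only on the coset $G_A\gamma$. So the functions $\Gamma_\gamma$ within one coset differ by smooth functions. Choosing one $\gamma$ in each coset, we obtain, near $y=x$,
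\begin{equation}\label{eq:sing}
S^G(x,y)=-2\sum_{\gamma\in G_A\backslash G}\Gamma_\gamma(y)\,F(\gamma x,\gamma y)+\text{smooth}.
\end{equation}
Put $z=y-x$ and $Q_\gamma(z)=\gamma z\cdot A^{-1}\gamma z$. Subtracting the constant-coefficient fundamental solution from $\Gamma_\gamma$ leaves a function in $H^2_{\rm loc}$. Therefore
\begin{equation}\label{eq:fund}
\Gamma_\gamma=-c\log Q_\gamma(z)+\text{continuous}\quad(d=2),\qquad
\Gamma_\gamma=c\,Q_\gamma(z)^{-1/2}+\text{continuous}\quad(d=3),
\end{equation}
with $c>0$ independent of $\gamma$. Let $n<\infty$ be the least order of vanishing at $y=x$ among the functions $F(\gamma x,\gamma y)$. Let $p_\gamma(z)$ be their Taylor terms of degree $n$, which are not all zero.

\emph{Step 3: the singularities do not cancel.} Suppose that \eqref{eq:sing} is smooth at $x$. If $d=3$, there is only one term, and $p_IQ_I^{-1/2}$ must be a polynomial. This is impossible.

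If $d=2$, then $h=\sum p_\gamma\log Q_\gamma$ agrees with a polynomial of degree at most $n$ up to $o(|z|^n)$. Since
\[
h(sz)=s^nh(z)+2s^n\log s\sum p_\gamma(z),\qquad s>0,
\]
it follows that $\sum p_\gamma=0$ and that $h$ itself is a polynomial. The forms $Q_\gamma$ are distinct and have equal determinants, so no two are proportional. The real quadratics $Q_\gamma(1,w)$ therefore have simple non-real roots, and no two of them share a root. Continue $h(1,w)$ analytically around a root of $Q_\gamma(1,w)$. This adds $2\pi i\,p_\gamma(1,w)$, so $p_\gamma=0$ for every $\gamma$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:F}
Let $K=K_{B_0}+\cD K_{B_1}$, where $\cD$ is a nonzero homogeneous differential operator in $k$ of positive order, with constant real coefficients. If $K$ is $\cS_k$-invariant and $(B_0,B_1)\ne0$, then $F\not\equiv0$.
\end{lemma}

\begin{proof}
We have $2F=\sum_{s\in\cS}sK$. As a function of $n\in\Z^d$, the term $sK(x+n,y)$ is $e^{i(s\cdot k)\cdot n}$ times a polynomial. Such functions with inequivalent exponents are linearly independent. The terms with $s\cdot k\equiv k$ add up to $|\cS_k|K(x+n,y)$.

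The leading part of the corresponding polynomial is $|\cS_k|\cD(in)K_{B_1}(x,y)$ if $B_1\ne0$, and $|\cS_k|K_{B_0}(x,y)$ otherwise. It is nonzero because the $U_j$ are linearly independent.
\end{proof}

\subsection{Transversality on each stratum}\label{sec:strata}

Fix $A$. In a chart, restrict $k$ to the \emph{stratum}, consisting of the points $k_0+\kappa$ with $s\cdot\kappa=\kappa$ for all $s\in\cS_{k_0}$. On the stratum, $\cM$ takes values in the real vector space $\cI$ of Hermitian matrices that commute with $\rho(\cS_{k_0})$.

Every nonzero linear functional on $\cI$ has the form $\tr(B\,\cdot)$ with $0\ne B\in\cI$. The kernel $K_B$ is $\cS_k$-invariant by \eqref{eq:equiv}. At a zero of $\cM$, it solves the equation by \eqref{eq:ident}. Lemma \ref{lem:F}, Proposition \ref{prop:rank} and Lemma \ref{lem:sard} now give the following:
\begin{equation}\label{eq:reg}
\text{for generic $V$, zero is a regular value of }\cM:\{\text{stratum}\}\times\{\text{energies}\}\to\cI .
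\end{equation}

A degeneracy close to the center of a chart, with the same multiplicity and the same group $\cS_k$, is a zero of $\cM$ on the stratum. Since $X$ is separable and metrizable, countably many charts account in this way for all degeneracies of all potentials. We may therefore argue in one chart at a time. Throughout, $m\ge2$.

\medskip\noindent\emph{Proof of Theorem \ref{thm:3d}.}
If $2k\not\equiv0$, then $\dim\cI=m^2$, and $(k,E)$ ranges over an open subset of $\R^4$. By \eqref{eq:reg}, a zero has $m=2$ and invertible derivative, so it is conical. If $2k\equiv0$, then $\cS_k$ contains $\mathcal C$, and $\dim\cI=m(m+1)/2\ge3$. Only $E$ varies, so there are no zeros.

For openness, let $V_n\to V$, and suppose that each $V_n$ has a non-conical degeneracy of energy at most $E_0$. A subsequence of these converges to a degeneracy of $V$. By \eqref{eq:crit} and continuity, the limit is not conical. \qed

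\medskip
Now let $d=2$. The group $\cS_k$ is generated by $\mathcal{PC}$ and $G_{A,k}=\{\gamma\in G_A:\gamma^{\mathsf T}k\equiv k\}$. Any nontrivial rotation in $G$ has $-I$ among its powers. So exactly one of the following three cases occurs.

\medskip\noindent\emph{(a) $G_{A,k}$ is trivial.}
Here $\cI$ consists of all real symmetric matrices, and $(k,E)$ has three components. By \eqref{eq:reg}, a zero has $m=2$ and invertible derivative. It is a Dirac point.

\medskip\noindent\emph{(b) $G_{A,k}$ is generated by one reflection.}
The stratum is a line. Let $m_\pm$ be the dimensions of the even and odd parts of the eigenspace. By \eqref{eq:reg}, a zero requires
\[
\dim\cI=\tfrac12m_+(m_++1)+\tfrac12m_-(m_-+1)\le2 .
\]
Hence $m_+=m_-=1$, and the reflection acts as $\sigma_3$. On the line, $\cM$ is diagonal, and $(\cM_{11},\cM_{22})$ has invertible derivative at each zero.

Let $\cD$ be the $k$-derivative normal to the line. By \eqref{eq:equiv}, $\cD\cM$ is a real multiple of $\sigma_1$. In view of \eqref{eq:crit}, it remains to exclude zeros of
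\[
J=\big(\cM_{11},\,\cM_{22},\,\cD\tr(\sigma_1\cM)\big).
\]
At such a zero, $\cM=\cD\cM=0$. By \eqref{eq:ident}, both $U_j$ and $\cD U_j$ then solve $(H-E)U=0$.

The kernel associated with $\lambda\cdot J$ is $K=K_{B_0}+\lambda_3\cD K_{\sigma_1}$, with $B_0$ diagonal. It solves the equation. It is also $\cS_k$-invariant, because the reflection changes the signs of both $\cD$ and $\sigma_1$. Lemma \ref{lem:F}, Proposition \ref{prop:rank} and Lemma \ref{lem:sard} apply. As $J$ has three components and two variables, it generically has no zeros. So generically every degeneracy in this case is a Dirac point.

\medskip\noindent\emph{(c) $2k\equiv0$.}
The stratum is a point, and the eigenspace has a real basis. By \eqref{eq:reg}, a zero requires $\dim\cI=1$. This means that the real eigenspace is irreducible under $G_{A,k}$. Unless $A$ is scalar and $k\in\{\bG,\bM\}$, this group consists of commuting involutions. Its irreducible representations are then one-dimensional, so there is no degeneracy. In the remaining case $G_{A,k}=G$, and H1 holds.

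\medskip
This proves part 1 of Theorem \ref{thm:class}. It also proves part 3, except for H2 and $b_1b_2\ne0$.

For part 2, let $A$ vary in the open set of full measure where $G_A=\{\pm I\}$, and include $A$ among the finite-dimensional variables in Lemma \ref{lem:sard}. For generic $V$, zero is a regular value of $\cM$ as a function of $(A,k,E)$, in each of countably many charts. Apply Sard's theorem to the projection of the zero set onto $A$. It follows that, for almost every $A$, zero is a regular value as a function of $(k,E)$. Cases (a) and (c) then apply. Since $T\mapsto A$ is a submersion, the exceptional maps $T$ form a null set.

\subsection{The coefficients of the effective Hamiltonian}

Let $A=aI$, and work in a chart satisfying H1, with $k=k_\star$. There $\cM$ is scalar and $\nabla_k\cM=0$. Let $\sigma$ be $\sigma_1$ or $\sigma_3$. Then $\gamma^{\mathsf T}\sigma\gamma=\chi(\gamma)\sigma$ for a character $\chi:G\to\{\pm1\}$. By Section \ref{sec:setup}, the vanishing of a coefficient in \eqref{eq:heff} can be tested in any such chart. The maps $J$ below have two components and depend on the single variable $E$. So it suffices to verify the hypothesis of Lemma \ref{lem:sard} for each of them.

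\medskip\noindent\emph{The coefficients $a_1$ and $a_2$.}
Put $\cD=\nabla_k\cdot\sigma\nabla_k$ and $J=(\tr\cM,\,\cD\tr(\sigma\cM))$. By \eqref{eq:equiv}, $\cD\cM$ is a multiple of $\sigma$. At a zero of $J$, we thus have $\cM=0$, $\nabla_k\cM=0$ and $\cD\cM=0$. By \eqref{eq:ident}, the functions $U_j$, $\nabla_kU_j$ and $\cD U_j$ all solve the equation, and hence so does
\[
K=\lambda_1K_I+\lambda_2\cD K_\sigma .
\]
This kernel is invariant, because $\cD$ and $\sigma$ both transform by $\chi$. Lemma \ref{lem:F} and Proposition \ref{prop:rank} apply. So $a_1a_2\ne0$ generically.

\medskip\noindent\emph{The coefficients $b_1$ and $b_2$.}
Let $\partial_s$ denote differentiation at $s=0$ along $A+s\sigma$, and put $J=(\tr\cM,\,\partial_s\tr(\sigma\cM))$. The case $\lambda_2=0$ is covered by Section \ref{sec:strata}. If $\lambda_2\ne0$, then, as in \eqref{eq:S}, the kernel of the second variation is
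\[
S=-2\Re\big(\lambda_1\sR K_I+\lambda_2\partial_s(\sR K_\sigma)\big).
\]
The continuous remainder in \eqref{eq:fund} depends smoothly on $s$, since it solves an elliptic equation whose right-hand side is smooth in $s$ with values in $L^2_{\rm loc}$. Moreover,
\[
\partial_s\log\big(z\cdot(A+s\sigma)^{-1}z\big)=-\frac{z\cdot\sigma z}{a|z|^2}.
\]
Both $z\cdot\sigma z$ and $K_\sigma(x,x)$ transform by $\chi$. For $x$ with trivial stabilizer, summation over $G$ therefore gives
\[
S^G(x,x+z)=c'\log|z|+c''\lambda_2K_\sigma(x,x)\frac{z\cdot\sigma z}{|z|^2}+\text{continuous},\qquad c''\ne0 .
\]
This is discontinuous at $z=0$ whenever $K_\sigma(x,x)\ne0$.

The function $K_\sigma(x,x)$ is $2U_1U_2$ or $(U_1-U_2)(U_1+U_2)$. It is a product of two nonzero solutions, so by unique continuation it is not identically zero. As in Step 1 of Proposition \ref{prop:rank}, the second variation has infinite rank. So $b_1b_2\neq0$ generically, and Theorem \ref{thm:class} is proved. \qed

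\appendix

\section{Non-resonant parameters; Proof of Lemma \ref{lem:good}}\label{apx:good}

Put $\delta(m)=\min(|m|,|m-g|)$. Suppose that $m\notin\{0,g\}$ and that $|q_t(m)|\le\lambda$ for some $t\in[N,2N]$, where $\lambda$ is fixed and $N$ is large. Then $|m|\lesssim N$. Write $m=sg+w$ with $w\perp g$, so that $|w|\asymp|\ell(m)|$. We have
\[
q_t(m)=s(s-1)(g,g)+O(N|w|).
\]
It follows that $\delta(m)\lesssim|w|+\lambda/N$. Since $\delta(m)\ge1$, this gives $\delta(m)\lesssim|\ell(m)|$. Hence
\begin{equation}\label{eq:meas}
\big|\{t\in[N,2N]:|q_t(m)|\le\lambda\}\big|\lesssim\lambda/\delta(m),
\end{equation}
with a constant independent of $\lambda$. Also, the sum of $1/\delta(m)$ over any $n$ points of $\Z^2\setminus\{0,g\}$ is $O(\sqrt n)$.

\medskip\noindent\emph{Condition G1.}
Only $O(N^2)$ points $m$ are relevant. By \eqref{eq:meas}, G1 fails on a set of measure $O(\eta N)$.

\medskip\noindent\emph{Condition G3.}
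We have $q_t(m_{(i)}+n)=(n,n)\mp(g,n)-t\ell(n)$. The linear forms $\ell$ and $(g/N,\cdot)$ are bounded and uniformly independent, so $|\ell(n)|+|(g/N,n)|\gtrsim1$. If $|\ell(n)|$ is below a small constant, the term $(g,n)$ dominates, and G3 holds for small $\eta$. Otherwise G3 fails for this $n$ on a set of measure $O(\eta N)$.

Fix $\eta$ so that G1 and G3 together fail on a set of measure at most $N/4$.

\medskip\noindent\emph{Condition G2.}
Constants may now depend on $\mu$. Suppose that $|q_t(m)|<\mu$ and $|q_t(m+n)|<\mu$, with $0<|n|\le\nu$. Then
\[
(m,m-g)-t\ell(m)=O(1),\qquad(2m-g,n)-t\ell(n)=O(1).
\]
Eliminating $t$ gives $P(m/N)=O(1/N)$, where
\[
P(v)=\ell(v)\,(2v-g/N,n)-\ell(n)\,(v,v-g/N).
\]
This polynomial has degree at most two and bounded coefficients. Its linear part is $\ell(n)(g/N,v)-(g/N,n)\ell(v)$, which has norm $\gtrsim1$ by the independence noted above.

For such a polynomial, the part of a fixed disc on which $|P|\le s$ has area $O(\sqrt s)$. Since $P$ is Lipschitz on the disc, only $O(N^{3/2})$ lattice points $m$ can occur. By \eqref{eq:meas}, G2 fails on a set of measure $O(N^{3/4})$. This is less than $N/4$ for large $N$. \qed

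\section{Transversality; Proof of Lemma \ref{lem:sard}}\label{apx:sard}

We first record a consequence of Sard's theorem. Let $F(V,y)$ be smooth, with $y$ and the values of $F$ finite-dimensional. Let $\mathcal Z$ be a set of zeros of $F$ at which $\partial_VF$ is onto. We claim that the following set is meagre:
\begin{equation}\label{eq:meagre}
\{V:\ \partial_yF(V,y)\text{ is not onto for some $y$ with }(V,y)\in\mathcal Z\}.
\end{equation}

Each point of $\mathcal Z$ has a neighborhood $\mathcal U'\times B$, with $B$ a compact ball, on which $\partial_VF$ is already onto when restricted to a fixed finite-dimensional subspace $X_0\subset X$. The potentials in $\mathcal U'$ for which $F(V,\cdot)$ has a critical zero in $B$ form a relatively closed set. This set has empty interior. Indeed, by the parametric form of Sard's theorem, $V+W$ lies outside it for almost every small $W\in X_0$. Countably many such neighborhoods cover $\mathcal Z$, which proves the claim.

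Now let $\mathcal Z_0$ be the set of $(V,y,\lambda)$ with $\lambda\ne0$, $J=0$ and $\partial_V(\lambda\cdot J)=0$. Fix a point of $\mathcal Z_0$ and an integer $l>a+n$. By the rank hypothesis, there are $W_1,\dots,W_l\in X$ such that
\[
F(V,y,\lambda)=\big(\partial_V(\lambda\cdot J)[W_i]\big)_{i=1}^l
\]
has surjective $V$-derivative near this point. The map $F$ vanishes on $\mathcal Z_0$, and its derivative in $(y,\lambda)$ cannot be onto. By \eqref{eq:meagre} and a countable covering, the projection of $\mathcal Z_0$ to $X$ is meagre.

For $V$ outside this projection, $\partial_VJ$ is onto at every zero of $J(V,\cdot)$. A second application of \eqref{eq:meagre}, with $F=J$, completes the proof. \qed

\end{document}
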